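\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fbar}{\overline{F}}

\title[Silverman's conjecture for isotrivial abelian varieties]{Silverman's conjecture on common divisors for isotrivial abelian varieties over global function fields}
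\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the function field form of Silverman's generalized Ailon--Rudnick conjecture for isotrivial abelian varieties in positive characteristic.

A point $P$ on an abelian variety over a global field defines a divisibility sequence $D_1,D_2,\ldots$, where $D_n$ records the places at which $nP$ reduces to zero. The conjecture predicts that $D_n=D_1$ for infinitely many $n$ when the dimension is at least two and the multiples of $P$ are Zariski dense. Over function fields of characteristic zero, this is deduced from the finiteness of the set of places at which $P$ becomes torsion. Over a global function field, $P$ becomes torsion at every place.

We show that $D_\ell=D_1$ nevertheless holds for a positive proportion of the primes $\ell$, provided that the variety has an isotrivial quotient of dimension at least two. On isotrivial varieties, we determine exactly which points satisfy $D_n=D_1$ infinitely often.
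\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be the function field of a smooth, projective, geometrically irreducible curve $C$ over a finite field of characteristic $p$. Let $A$ be an abelian variety over $F$ with N\'eron model $\cA\to C$. A non-zero point $Q\in A(F)$ extends to a section of $\cA$, and the inverse image of the zero section under it is an effective divisor $D_Q$ on $C$. The \emph{divisibility sequence} of a point $P\in A(F)$ of infinite order is given by
\[
D_n=D_{nP}\qquad(n\geq 1).
\]
We have $D_d\leq D_n$ whenever $d\mid n$, so $D_1$ is the smallest value that a term can take.

The same definition applies to group schemes over $\ZZ$. For the point $(2,3)$ of $\mathbf{G}_m^2$ it gives the numbers $\gcd(2^n-1,3^n-1)$, which Ailon and Rudnick \cite{AR} conjectured to be equal to $1$ infinitely often. Silverman \cite{Sil05} extended their conjecture to commutative groups of dimension at least two without unipotent part: if the multiples of $P$ are Zariski dense, then
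\begin{equation}\label{eq:conj}
D_n=D_1\quad\text{for infinitely many } n.
\end{equation}

Over function fields of characteristic zero, Silverman \cite{Sil04} proved \eqref{eq:conj} for products of two elliptic curves with constant $j$-invariants. Ghioca, Hsia and Tucker \cite{GHT} removed the condition on the $j$-invariants, and Barroero, Capuano and Turchet \cite{BCT} treated abelian and split semiabelian varieties.

All these proofs show that only finitely many places occur in the whole sequence. In our setting every place occurs, since the residue fields are finite. Moreover, Silverman \cite{Sil04} showed that for a pair of points on an elliptic curve with constant $j$-invariant, $\deg D_n$ grows at least linearly along infinitely many $n$ prime to $p$. To our knowledge, \eqref{eq:conj} was not known in positive characteristic even for such pairs.

\subsection{Our results}

We call $A$ \emph{isotrivial} if it is isogenous over $\Fbar$ to an abelian variety defined over a finite field. This paper settles \eqref{eq:conj} for isotrivial $A$, and more generally for Zariski dense points when $A$ has an isotrivial quotient of dimension at least two. The remaining non-isotrivial cases and the conjecture over number fields are not reached by our method.

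For an abelian variety $B$ over $\FF_q$, let $L_B$ be the splitting field of the characteristic polynomial of its Frobenius endomorphism. If $g=\dim B$, then $[L_B:\QQ]\leq 2^g g!$.

\begin{theoremA}
Let $P\in A(F)$, let $B$ be an abelian variety over a finite subfield of $\Fbar$, and let $\phi:A_{\Fbar}\to B_{\Fbar}$ be a homomorphism. Suppose that the Zariski closure of $\ZZ\phi(P)$ has dimension at least $2$. Then the set of primes $\ell$ with $D_\ell=D_1$ has lower density at least $1/[L_B:\QQ]$.
\end{theoremA}

For elliptic divisibility sequences, this gives the counterpart in characteristic $p$ of Silverman's theorem.

\begin{corollary}\label{cor:elliptic}
Let $E_1$, $E_2$ be elliptic curves over $F$ with constant $j$-invariants. Let $P_i\in E_i(F)$ be such that the multiples of $(P_1,P_2)$ are Zariski dense in $E_1\times E_2$. Then
\[
\gcd(D_{\ell P_1},D_{\ell P_2})=\gcd(D_{P_1},D_{P_2})
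\]
for a set of primes $\ell$ of lower density at least $1/4$. The lower density is at least $1/2$ if the curves are isogenous over $\Fbar$, and it is $1$ if both are supersingular.
\end{corollary}

On an isotrivial variety we obtain a complete classification.

\begin{theoremB}
Let $A$ be isotrivial and let $P\in A(F)$ have infinite order. The following are equivalent:
\begin{enumerate}
\item $D_n=D_1$ for infinitely many $n$;
\item $D_\ell=D_1$ for a set of primes $\ell$ of positive lower density;
\item $P$ does not lie on a one-dimensional abelian subvariety of $A_{\Fbar}$.
\end{enumerate}
\end{theoremB}

Both theorems rest on a statement about the orders of points on subvarieties over finite fields. Only its unconditional part is needed for them.

\begin{theoremC}
Let $B$ be an abelian variety over $\FF_q$. Let $X\subset B$ be a closed subset defined over $\FF_q$ that contains no non-zero abelian subvariety of $B_{\overline{\FF}_q}$. Consider the primes $\ell$ for which $X(\overline{\FF}_q)$ has no point of order $\ell$.
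\begin{enumerate}
\item If $\dim X\leq 1$, then these primes have lower density at least $1/[L_B:\QQ]$.
\item Under the Riemann hypothesis for Dedekind zeta functions, the same holds in every dimension.
\end{enumerate}
\end{theoremC}

\subsection{Alternative definition}

Let $v$ be a place of $F$, with local ring $\cO_v$, maximal ideal $\mathfrak m_v$ and residue field $k_v$. The multiplicity of $v$ in $D_Q$ is
\begin{equation}\label{eq:local}
v(D_Q)=\max\{r\geq 0: Q\text{ maps to }0\text{ in }\cA(\cO_v/\mathfrak m_v^r)\}.
\end{equation}
On an elliptic curve this equals $\max\{0,-v(x(Q))/2\}$, computed on a Weierstrass equation that is minimal at $v$. As N\'eron models commute with products, \eqref{eq:local} also gives
\begin{equation}\label{eq:gcd}
D_{(Q_1,Q_2)}=\gcd(D_{Q_1},D_{Q_2}).
\end{equation}

\subsection{Known results about orders of points on subvarieties}

In characteristic zero, a curve in an abelian variety that is not a translate of an elliptic curve has only finitely many torsion points \cite{Ray83}. Lang \cite{Lang} proposed proving this by means of Galois elements that act on torsion points as scalars, and we borrow that idea.

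Over $\overline{\FF}_p$ every point is torsion. For curves in $\mathbf{G}_m^2$, Voloch \cite{Vol} showed under mild hypotheses that a point of large degree $d$ has order at least $d^{2-\varepsilon}$. On a split torus Frobenius is itself a scalar, so the conjugates of a point lie in the cyclic group that it generates. On an abelian variety this usually fails: the conjugates of a point of order $\ell$ can generate a group with $\ell^{2g}$ elements.

We also use the fact that a curve meets its own translates in few points. This Sidon property is studied systematically by Forey, Fres\'an and Kowalski \cite{FFK}.

\subsection{Overview and main ideas of the proof}

After a finite extension of $F$, the point $\phi(P)$ is a morphism from a curve to $B$, and the places in $D_n$ lie over $n$-torsion points of its image $X$. This description is used for elliptic curves by Silverman \cite{Sil04} and by Naskr\k{e}cki and Streng \cite{NS}. The task is therefore to find primes $\ell$ such that $X$ has no point of order $\ell$.

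We take primes whose Frobenius element in $L_B$ is complex conjugation. For these, the $(\ell+1)$-th power of the Frobenius endomorphism acts on $B[\ell]$ as the scalar $q$. A point $x\in X$ of order $\ell$ then gives points $x,qx,q^2x,\ldots$ of $X$ in a single cyclic group. By the Sidon property there are only $O(\sqrt\ell)$ of them. By a theorem of Erd\H{o}s and Murty, the order of $q$ modulo $\ell$ exceeds this bound for almost all $\ell$.

Section~\ref{sec:constant} carries this out and proves Theorem~C. Section~\ref{sec:relating} compares reduction on $A$ and on $B$, including multiplicities and places of bad reduction. Section~\ref{sec:dimone} treats points that generate a one-dimensional group. Section~\ref{sec:examples} gives an explicit example and an application to ordinary covers, and Section~\ref{sec:proof} completes the proofs.

\section{Constant abelian varieties}\label{sec:constant}

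In this section $B$ is an abelian variety over $\FF_q$ and $k=\overline{\FF}_q$. We identify closed subsets of $B_k$ with their sets of $k$-points. For a prime $\ell\neq p$, we write $\ord_\ell(q)$ for the multiplicative order of $q$ modulo $\ell$.

\subsection{Scalar powers of Frobenius}

Let $\pi$ be the Frobenius endomorphism of $B$ and let $f\in\ZZ[T]$ be its minimal polynomial. By the theorems of Weil, $f$ is monic and squarefree, and each of its complex roots $\alpha$ satisfies $\alpha\overline\alpha=q$; see \cite[\S\S19, 21]{Mum}. The splitting field of $f$ is $L_B$.

\begin{definition}
A prime $\ell\neq p$ is \emph{unitary} for $B$ if $f$ divides $T^{\ell+1}-q$ in $\FF_\ell[T]$.
\end{definition}

\begin{lemma}\label{lem:unitary}
The unitary primes have lower density at least $1/[L_B:\QQ]$. If $\ell$ is unitary and $X\subset B$ is closed and defined over $\FF_q$, then $X\cap B[\ell]$ is stable under multiplication by $q$.
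\end{lemma}

\begin{proof}
Embed $L_B$ in the complex numbers and let $c\in\Gal(L_B/\QQ)$ be complex conjugation. Consider the primes $\ell$ that do not divide $p\operatorname{disc}(f)$ and that lie under a prime $\lambda$ of $L_B$ with Frobenius element $c$. By Chebotarev's theorem they have density at least $1/[L_B:\QQ]$.

For such a prime, every root $\alpha$ of $f$ satisfies
\[
\alpha^{\ell+1}\equiv\alpha\overline\alpha=q\pmod\lambda.
\]
The roots stay distinct modulo $\lambda$, so $f$ divides $T^{\ell+1}-q$ modulo $\ell$. This proves the first assertion.

If $\ell$ is unitary, then $\pi^{\ell+1}x=qx$ for all $x\in B[\ell]$. The second assertion follows because $\pi(X)\subset X$.
\end{proof}

\subsection{Subvarieties and cyclic subgroups}

Fix a projective embedding of $B_k$. The degree of a subvariety is invariant under translation, since translates are algebraically equivalent. We use B\'ezout's inequality in the following form \cite[Example~8.4.2]{Ful}: if $Y$ and $Z$ are irreducible, then the degrees of the irreducible components of $Y\cap Z$ add up to at most $\deg Y\cdot\deg Z$.

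The next lemma is standard in work on the Manin--Mumford conjecture.

\begin{lemma}\label{lem:stab}
Let $Y\subset B_k$ be closed and irreducible, of dimension at most $d$ and degree at most $\Delta$. Then the closed subgroup $S=\{b\in B(k):Y+b=Y\}$ has at most $\Delta^{d+1}$ components.
\end{lemma}

\begin{proof}
We have $S=\bigcap_{y\in Y}(Y-y)$. We claim that if $Z$ is irreducible of dimension at most $e$, then $Z\cap S$ has at most $\Delta^e\deg Z$ irreducible components.

This is clear if $e=0$ or $Z\subset S$. Otherwise, choose $y\in Y$ with $Z\not\subset Y-y$. The components of $Z\cap(Y-y)$ cover $Z\cap S$, have dimension at most $e-1$, and have total degree at most $\Delta\deg Z$. The claim follows by induction on $e$.

Now apply the claim to $Z=Y-y_0$ for any $y_0\in Y$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
For all integers $d\geq0$ and $\Delta\geq1$ there is a constant $c(d,\Delta)$ with the following property. Let $Y\subset B_k$ be closed and irreducible, of dimension at most $d$ and degree at most $\Delta$, and suppose that $Y$ contains no non-zero abelian subvariety. Then every subgroup $\Gamma\subset B(k)$ of prime order $\ell$ satisfies
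\[
\#(Y\cap\Gamma)\leq c(d,\Delta)\,\ell^{\,1-2^{-d}}.
\]
\end{proposition}

\begin{proof}
We use induction on $d$, with $c(0,\Delta)=1$. Let $d\geq1$ and put $m=\#(Y\cap\Gamma)$. If $\ell\leq\Delta^{d+1}$, then $m\leq\Delta^{d+1}$. So assume that $\ell>\Delta^{d+1}$ and $m>0$.

We first show that $Y+\gamma\neq Y$ for all non-zero $\gamma\in\Gamma$. If not, then $\Gamma$ lies in the group $S$ of Lemma~\ref{lem:stab}. As $S$ has fewer than $\ell$ components, $\Gamma$ lies in the identity component $S^0$, which is therefore a non-zero abelian subvariety. Taking $y\in Y\cap\Gamma$, we get $Y\supset y+S^0=S^0$. This contradicts the hypothesis.

Hence, for each non-zero $\gamma\in\Gamma$, the set $Y\cap(Y+\gamma)$ has at most $\Delta^2$ components. Each has dimension at most $d-1$ and degree at most $\Delta^2$. Being subsets of $Y$, they contain no non-zero abelian subvariety. We count the ordered pairs of distinct points of $Y\cap\Gamma$ according to their difference and apply the induction hypothesis:
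\begin{equation}\label{eq:count}
m(m-1)=\sum_{0\neq\gamma\in\Gamma}\#\bigl(Y\cap(Y+\gamma)\cap\Gamma\bigr)
\leq \Delta^2\,c(d-1,\Delta^2)\,\ell^{\,2-2^{1-d}}.
\end{equation}
Thus $c(d,\Delta)=\max\{\Delta^{d+1},\,1+\Delta\,c(d-1,\Delta^2)^{1/2}\}$ has the required property.
\end{proof}

\subsection{Points of prime order}

\begin{theorem}\label{thm:criterion}
Let $X$ be as in Theorem~C, of dimension at most $d$. There is a constant $c_X$ such that $X$ has no point of order $\ell$ whenever $\ell$ is unitary for $B$ and
\[
\ord_\ell(q)>c_X\,\ell^{\,1-2^{-d}}.
\]
\end{theorem}

\begin{proof}
Let $c_X$ be the sum of the constants $c(d,\deg Y)$ over the irreducible components $Y$ of $X_k$. Suppose that $\ell$ is unitary and that $x\in X$ has order $\ell$. By Lemma~\ref{lem:unitary}, the points $q^ix$ all lie in $X\cap\ZZ x$. There are $\ord_\ell(q)$ of them, so Proposition~\ref{prop:cyclic} gives $\ord_\ell(q)\leq c_X\ell^{1-2^{-d}}$.
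\end{proof}

We need the following result on multiplicative orders.

\begin{theorem}[Erd\H{o}s--Murty \cite{EM}]\label{thm:EM}
Let $q\geq2$ be an integer.
\begin{enumerate}
\item If $\varepsilon(x)$ tends to $0$ as $x\to\infty$, then $\ord_\ell(q)\geq\ell^{1/2+\varepsilon(\ell)}$ for all primes $\ell$ outside a set of density zero.
\item Assume the Riemann hypothesis for Dedekind zeta functions. If $h(x)$ tends to infinity, then $\ord_\ell(q)\geq\ell/h(\ell)$ for all primes $\ell$ outside a set of density zero.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem C]
Take $\varepsilon(x)=(\log x)^{-1/2}$ in Theorem~\ref{thm:EM}(1). Since $\ell^{\varepsilon(\ell)}\to\infty$, the inequality of Theorem~\ref{thm:criterion} with $d=1$ holds outside a set of primes of density zero. Removing this set from the unitary primes does not change their lower density, so Lemma~\ref{lem:unitary} gives (1). For (2), use Theorem~\ref{thm:EM}(2) with $h=\log$ in the same way.
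\end{proof}

\section{Relating the sequence to a constant abelian variety}\label{sec:relating}

Let $P\in A(F)$ have infinite order. For a place $v$ of $F$, let $m(v)$ be the order of the image of $P$ in the finite group $\cA(k_v)$. By \eqref{eq:local}, the place $v$ occurs in $D_n$ if and only if $m(v)\mid n$.

\subsection{Multiplicities}

\begin{lemma}\label{lem:mult}
Let $\ell\neq p$ be a prime. Then $D_\ell=D_1$ if and only if no place $v$ has $m(v)=\ell$.
\end{lemma}

\begin{proof}
If $m(v)=\ell$, then $v$ occurs in $D_\ell$ and not in $D_1$. If $m(v)\notin\{1,\ell\}$, then it occurs in neither.

Suppose that $m(v)=1$. For every $r\geq1$, the image of $P$ lies in the kernel of
\[
\cA(\cO_v/\mathfrak m_v^r)\longrightarrow\cA(k_v).
\]
This kernel has a finite filtration whose quotients are $k_v$-vector spaces, so multiplication by $\ell$ is injective on it. By \eqref{eq:local} we get $v(D_\ell)=v(D_1)$.
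\end{proof}

\subsection{Homomorphisms}

\begin{lemma}\label{lem:hom}
Let $F'/F$ be a finite extension, with corresponding smooth projective curve $C'$. Let $A'$ be an abelian variety over $F'$ with N\'eron model $\cA'$, and let $\psi:A_{F'}\to A'$ be a homomorphism with $\psi(P)\neq0$.

For all but finitely many primes $\ell$, the following holds: if $D_\ell\neq D_1$, then there is a place $w$ of $F'$ such that the image of $\psi(P)$ in $\cA'(k_w)$ has order $\ell$.
\end{lemma}

\begin{proof}
The group scheme $\cA\times_CC'$ is smooth over $C'$. By the N\'eron mapping property, $\psi$ extends to a homomorphism $\cA\times_CC'\to\cA'$. Consequently, for every place $w$ above a place $v$,
\begin{equation}\label{eq:divides}
\text{the order of $\psi(P)$ in $\cA'(k_w)$ divides $m(v)$.}
\end{equation}
This includes the places of bad reduction.

As $\psi(P)\neq0$, it reduces to zero at only finitely many $w$. Let $\Sigma$ be the set of places of $F$ below these. Exclude the prime $p$ and the finitely many primes of the form $m(v)$ with $v\in\Sigma$.

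If $\ell$ is any other prime and $D_\ell\neq D_1$, then Lemma~\ref{lem:mult} gives a place $v\notin\Sigma$ with $m(v)=\ell$. At each $w$ above $v$, the order in \eqref{eq:divides} is not $1$, and hence is $\ell$.
\end{proof}

\section{Points generating a one-dimensional group}\label{sec:dimone}

Let $G$ be the Zariski closure of $\ZZ P$ in $A_{\Fbar}$, with its reduced structure. In this section we assume that $\dim G=1$, so that the identity component $E$ of $G$ is an elliptic curve.

\begin{proposition}\label{prop:disconnected}
If $P\notin E$, then $D_\ell=D_1$ for all but finitely many primes $\ell$.
\end{proposition}

\begin{proof}
The quotient map $\psi:A\to A/E$ is defined over a finite extension of $F$. The point $\psi(P)$ lies in the finite group $G/E$, so it has finite order $N>1$. The order of each of its reductions divides $N$. Now apply Lemma~\ref{lem:hom}.
\end{proof}

When $A$ is itself an elliptic curve, much more precise versions of the next statement are proved in \cite{NS}.

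\begin{proposition}\label{prop:connected}
If $A$ is isotrivial and $P\in E$, then $D_n=D_1$ for only finitely many $n$.
\end{proposition}

\begin{proof}
Simple abelian varieties over $\overline{\FF}_p$ remain simple over $\Fbar$. So $E$ is isogenous to an elliptic curve over $\overline{\FF}_p$, and $j(E)\in\overline{\FF}_p$.

Hence there are a finite extension $F'/F$, an elliptic curve $E_0$ over the constant field of $F'$, an embedding $\iota:E_{0,F'}\to A_{F'}$, and a point $P_0\in E_0(F')$ with $\iota(P_0)=P$. Let $C'$ be the curve of $F'$, and view $P_0$ as a morphism $C'\to E_0$. It is non-constant because $P$ has infinite order, so it is surjective.

For each positive integer $d$ prime to $p$, choose a place $w_d$ of $F'$ at which $P_0$ has order $d$, and let $v_d$ be the place of $F$ below it. The places $w_d$ are distinct. So for all large $d$, the variety $A$ has good reduction at $v_d$, and $v_d$ does not occur in $D_1$. At such a place $\iota$ extends to the abelian schemes over $\cO_{w_d}$, which shows that $v_d$ occurs in $D_d$. Thus $D_d\neq D_1$ for all large $d$ prime to $p$.

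At $w_1$, the point $P_0$ lies in the formal group of $E_0$, so $p^rP_0$ tends to $0$ in the $w_1$-adic topology as $r\to\infty$. Therefore $p^rP$ tends to $0$ in the $v_1$-adic topology, and $v_1(D_{p^r})\to\infty$. Thus $D_{p^r}\neq D_1$ for all large $r$.

Finally, write $n=dp^r$ with $p\nmid d$. Both $D_d$ and $D_{p^r}$ lie between $D_1$ and $D_n$. If $D_n=D_1$, then $d$ and $r$ are therefore bounded.
\end{proof}

\section{Additional examples}\label{sec:examples}

\subsection{A pair of elliptic divisibility sequences}

In a given case, Theorem~\ref{thm:criterion} can be made explicit.

\begin{example}
Over $F=\FF_7(t)$, consider
\[
E:(t^6+1)y^2=x^3+1,\qquad P_1=(t^2,1),\qquad P_2=(t^{-2},t^{-3}).
\]
Over the function field of the genus-two curve $C':s^2=t^6+1$, the map $(x,y)\mapsto(x,sy)$ identifies $E$ with $E_0:y^2=x^3+1$. The pair $(P_1,P_2)$ becomes a morphism $C'\to E_0^2$. It is birational onto its image $X$, because $t=y_1/(x_1y_2)$ and $s=y_1$.

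Comparing degrees over the $x_1$-line shows that $X$ is the full inverse image of the curve $x_1x_2=1$ in $\mathbf{P}^1\times\mathbf{P}^1$. So $X$ does not contain the origin, and its self-intersection is $8$. No translation of prime order preserves $X$, since it would act freely on a curve of genus two. The count in \eqref{eq:count} therefore gives $m(m-1)\leq8(\ell-1)$.

We have $\#E_0(\FF_7)=12$, so $f=T^2+4T+7$, with discriminant $-12$. Every prime $\ell\equiv5\pmod6$ is unitary. Together with \eqref{eq:divides}, this shows that
\[
\ell\equiv5\ (\mathrm{mod}\ 6)\quad\text{and}\quad \ord_\ell(7)\bigl(\ord_\ell(7)-1\bigr)>8(\ell-1)
\]
imply that $D_{\ell P_1}$ and $D_{\ell P_2}$ have disjoint supports. The first such primes are $11$, $17$ and $23$.

On the other hand, let $n=\#E_0(\FF_{7^r})$. Every point of $C'(\FF_{7^r})$ with $s\neq0$ lies over a place that occurs in both $D_{nP_1}$ and $D_{nP_2}$. As in \cite{Sil04}, the degree of their greatest common divisor is then at least $n/2-O(\sqrt n)$. So this degree is unbounded and also vanishes infinitely often.
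\end{example}

\subsection{Ordinary covers}

Theorem~C can also be applied to Raynaud's theta divisor.

\begin{corollary}
Let $Y$ be an ordinary curve of genus $2$ over $\overline{\FF}_p$. For a set of primes $\ell$ of lower density at least $1/8$, the connected \'etale Galois cover of $Y$ with group $(\ZZ/\ell\ZZ)^4$ is ordinary.
\end{corollary}

\begin{proof}
Let $\Phi:Y\to Y_1$ be the relative Frobenius and put $\mathcal B=\Phi_*\cO_Y/\cO_{Y_1}$. A curve is ordinary if and only if its sheaf $\mathcal B$ has no non-zero global section. By \cite[Th\'eor\`eme~4.1.1]{Ray82}, the set
\[
\Theta=\{\mathcal L\in\Pic^0(Y_1):H^0(Y_1,\mathcal B\otimes\mathcal L)\neq0\}
\]
is a proper closed subset of the abelian surface $\Pic^0(Y_1)$. It is defined over a finite field. As $Y$ is ordinary, we have $0\notin\Theta$, so $\Theta$ contains no abelian subvariety. By Theorem~C(1), it is disjoint from $\Pic^0(Y_1)[\ell]$ for a set of primes $\ell\neq p$ of lower density at least $1/8$.

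The formation of $\mathcal B$ commutes with \'etale base change. For the cover in the statement, its space of global sections is therefore
\[
\bigoplus_{\mathcal L\in\Pic^0(Y_1)[\ell]}H^0(Y_1,\mathcal B\otimes\mathcal L),
\]
which vanishes for these primes.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem A]
Choose a finite extension $F'/F$ that contains the field of definition of $B$ and over which $\phi$ is defined. Let $\FF_q$ be its constant field and $C'$ its curve. Viewing $B$ over $\FF_q$ replaces its Frobenius endomorphism by a power, and hence $L_B$ by a subfield. So we may assume that $B$ is given over $\FF_q$.

The N\'eron model of $B_{F'}$ is $B\times C'$. The point $\phi(P)$ is a morphism $C'\to B$ over $\FF_q$, and its reduction at a place $w$ is its value at $w$. The image $X$ of this morphism is closed, geometrically irreducible, defined over $\FF_q$, and of dimension at most one.

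If $X$ contained a non-zero abelian subvariety, then it would be equal to it, and $\ZZ\phi(P)$ would lie in a one-dimensional group. This is excluded by hypothesis. By Theorem~C(1), the set $X$ has no point of order $\ell$ for a set of primes of lower density at least $1/[L_B:\QQ]$. By Lemma~\ref{lem:hom}, all but finitely many of these primes satisfy $D_\ell=D_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
Over $\Fbar$, the surface $E_1\times E_2$ is isomorphic to a product $B$ of two elliptic curves over a finite field. The field $L_B$ is a compositum of two fields of degree at most two.

After enlarging the finite field, we may assume that the two curves are isogenous over it if they are so over $\Fbar$. In that case $[L_B:\QQ]\leq2$. We may also assume that the Frobenius endomorphism of each supersingular factor is an integer. If both factors are supersingular, this gives $L_B=\QQ$. The result follows from Theorem~A and \eqref{eq:gcd}.
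\end{proof}

\begin{proof}[Proof of Theorem B]
Clearly (2) implies (1). If (3) fails, then the Zariski closure $G$ of $\ZZ P$ is an elliptic curve, and (1) fails by Proposition~\ref{prop:connected}.

It remains to show that (3) implies (2). If $\dim G=1$, then (3) says that $P$ is not in the identity component of $G$, and Proposition~\ref{prop:disconnected} applies. If $\dim G\geq2$, choose an isogeny $\phi:A_{\Fbar}\to B_{\Fbar}$ with $B$ defined over a finite field. The Zariski closure of $\ZZ\phi(P)$ is $\phi(G)$, which has the same dimension as $G$. Theorem~A now gives (2).
\end{proof}

\end{document}
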